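# Gossiping in Ad-Hoc Radio Networks with Unreliable Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a radio network with unreliable links, an adversary decides at every step which unreliable edges are present. The nodes know neither the topology nor which edges can be trusted. We study gossiping, in which each of the $n$ nodes must deliver its rumor to all the others. We give a deterministic $\tilde O(n^{1.5})$-time protocol for all networks whose reliable edges form a strongly connected digraph, and we prove that $\Omega(n^{1.5})$ steps are necessary. So gossiping in this model costs no more than broadcasting one rumor, up to polylogarithmic factors. The protocol also works when the reliable subgraph changes over time, provided that every $2n$ consecutive steps share a strongly connected one.

## 1 Introduction

We consider deterministic gossiping in ad-hoc radio networks whose links are not all reliable. Such a network is described by a *dual graph* [13], a pair of digraphs $G\subseteq G'$ on the same $n$ nodes. The edges of $G$ are *reliable* and are present at every step. At each step an adversary chooses which other edges of $G'$ are present. A listening node receives a message if exactly one of its current in-neighbors transmits. Otherwise it hears nothing, and it cannot tell a collision from silence.

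The nodes have labels $0,1,\dots,n-1$ and know nothing about $G$ or $G'$. Messages may have any size. In *broadcasting*, the rumor of one source must reach all nodes. In *gossiping*, every node has a rumor that must reach all nodes, and for this we assume that $G$ is strongly connected.

In the classical model, where $G=G'$, both problems are now understood up to polylogarithmic factors, which we hide in the notation $\tilde O(\cdot)$. Broadcasting takes time $O(n\log n\log\log n)$ [7, 9] and requires time $\Omega(n\log n)$ [5]. For gossiping, the bound $\tilde O(n^{1.5})$ of [3] was lowered to $\tilde O(n^{4/3})$ in [11], where it stayed for two decades. Recently Xin [15] obtained $n^{1+o(1)}$, and Gąsieniec [10] obtained $O(n\log^4 n)$ for labels from a linear range.

Unreliable links make broadcasting polynomially harder. Clementi, Monti and Silvestri [6] studied it under dynamic edge faults. Kuhn, Lynch, Newport, Oshman and Richa [13] gave a deterministic $O(n^{1.5}\sqrt{\log n})$-time protocol for dual graphs, and $\Omega(n^{1.5})$ steps are necessary in the directed case [6, 13]. The dissemination of many rumors over unreliable links has been studied on top of an abstract MAC layer [12] and with randomization [1].

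For deterministic gossiping in dual graphs we know of no published bound below $O(n^2)$. One can obtain $\tilde O(n^{1.75})$ by combining [3] with [13]. After $r$ round-robin cycles each rumor is known to at least $r$ nodes. It then suffices to broadcast $\tilde O(n/r)$ times from a node that holds the most outstanding rumors, and the best choice is $r=n^{3/4}$. This leaves a polynomial gap between gossiping and broadcasting, like the one just closed in the classical model.

**Our results.** We close this gap. In Section 5 we give a deterministic gossiping protocol for dual graphs with running time $O(n^{1.5}\log^{14}n)$. In Section 6 we prove an $\Omega(n^{1.5})$ lower bound. It adapts the argument of [6, 13] to strongly connected networks in which all nodes are awake from the start.

The protocol moves all rumors into smaller and smaller sets of nodes. It relies on two subroutines. The first, in Section 3, runs $k$ broadcasts at once in time $\tilde O(n^{1.5})$ so that each reaches $n/\sqrt k$ nodes. Running them one after another would reach only $n/k$ nodes each. This gain of $\sqrt k$ keeps all our recursions at depth $O(\log\log n)$. The second subroutine, in Section 4, lets the nodes agree on an index that none of them has excluded. We use it to choose the next set.

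**Additional context and related techniques.** The classical protocols in [10, 11] use *replay*: repeating a sequence of transmissions reproduces the same receptions. The protocol in [15] selects a schedule using what the nodes have learned about a fixed graph. Neither method is directly available here, since an edge that worked once may never work again. Our protocol never reuses a route. The only fact about the past on which it relies is that a node keeps what it has received.

Several ingredients come from earlier work:

- Running strong selectors of geometrically growing sizes, and charging a node's delay to the nodes that interfere with it, is the technique of [13] for broadcasting and of [2] for information gathering.
- Spreading rumors by partial broadcasts and then sampling their holders goes back to the randomized protocol in [4].
- Agreeing on an index outside private exclusion lists is an idea of Xin [15], whose work we know from its description in [10]. The recursion in Section 4 may be close to his. What we claim there is that the task can be solved over unreliable links for the cost of polylogarithmically many broadcasts.

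## 2 Preliminaries

**Radio networks.** Let $V=\{0,\dots,n-1\}$, where $n\ge2$. All nodes know $n$ and start at step $0$. Rumors are arbitrary strings. At each step a node either transmits or listens. A step is a *solo* of $u$ if $u$ is the only transmitter in the whole network.

We prove the upper bound against an adversary stronger than that of the dual graph model. At each step it gives every listening node either nothing or one of the messages transmitted at that step. Call a digraph *reliable during* a time interval if, for every node $u$, each solo of $u$ in that interval is received by all out-neighbors of $u$. The only restriction on the adversary is:

> **(R)** For every interval of $2n$ steps, some strongly connected digraph on $V$ is reliable during that interval.

In a dual graph, $G$ itself is always reliable. Condition (R) is a form of interval connectivity [14], and its window cannot be shortened to $n-2$. Indeed, suppose that a node $v$ receives nothing and all other nodes receive every solo. In any $n-2$ steps some node $u\ne v$ has no solo. The edge $(u,v)$ and all edges not entering $v$ then form a reliable strongly connected digraph.

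**Histories.** Every message contains the complete history of its sender. We say that $w$ has *heard from* $u$ since time $t$ if $w=u$, or if there is a chain of receptions from $u$ to $w$ at increasing steps, none earlier than $t$. In that case $w$ knows everything that $u$ knew at time $t$.

**Selectors.** A set $F$ *isolates* an element $x$ from a set $X$ if $F\cap X=\{x\}$. We use two known facts.

> **(S1)** [5] For each $j\ge0$ there is a sequence of $\ell_j=4^j\ell_0$ subsets of $V$, where $\ell_0=O(\log n)$, such that for every $X\subseteq V$ with $|X|\le2^j$, each element of $X$ is isolated from $X$ by one of these subsets. We call this sequence $2^j$-Select.

> **(S2)** [8] For every finite set $\Omega$ and all integers $1\le r\le m\le|\Omega|$ there is a family of $O((m^2/r)\log|\Omega|)$ subsets of $\Omega$ such that for every $X\subseteq\Omega$ with $|X|\le m$, fewer than $r$ elements of $X$ are isolated from $X$ by no member of the family.

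Fact (S2) is usually stated for $|X|=m$, and a smaller set can be padded to this size. In RoundRobin the nodes transmit one at a time for $n$ steps, so each has a solo.

**Conventions.** Local computation is unrestricted. Whenever a protocol needs a combinatorial object that is known to exist, all nodes find the same one by exhaustive search. The duration of each subroutine depends only on $n$ and its numerical parameters, so the nodes stay synchronized.

## 3 $\tilde O(n+s\sqrt{nk})$-Time Protocol for Partial Broadcasts

In this section there are $k$ *channels*, each with a possibly empty set of *initiators*. Every node knows which channels it initiates. Given a real number $0<s\le n$, we want each channel that has an initiator to reach at least $s$ nodes.

All channels will share the executions of RoundRobin. Between two executions each channel has about $n/k$ steps of its own, and we show that this is enough to reach about $\sqrt{n/k}$ more nodes.

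Let $b=2^h$ be the largest power of two, with $h\ge0$, such that $12k(h+1)b^2\ell_0\le n$. If there is none, let $b=1$ and omit the bursts described below. In both cases $b=\Omega(\sqrt{n/k}/\log n)$.

**Protocol Spread$(k,s)$.** Initially, the nodes *active* in a channel are its initiators. The protocol runs for $\lceil s/b\rceil$ *periods*. Within a period, a node is *old* in a channel if it was active there when the period began. It is *new* if it becomes active during the period.

A period begins with RoundRobin. A node that receives a message becomes active in every channel in which the sender is old. Then the channels execute one *burst* each, one channel after another.

The burst of a channel consists of $12b^2\ell_0$ *rounds*, numbered from $0$. Each round has one step for each *level* $j=0,\dots,h$. An inactive node that receives a message during the burst becomes active in this channel. For a new node $u$, let $a_u=0$ if $u$ was activated during RoundRobin, and let $a_u=t+1$ if it was activated in round $t$.

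At level $j$, the rounds are divided into *blocks* of $\ell_j$ rounds that start at the multiples of $\ell_j$. At each level, a new node $u$ *participates* in the first block that starts at or after round $a_u$. In the level-$j$ steps of a block, its participants transmit according to $2^j$-Select, and all other nodes listen. A block that extends past the end of the burst is cut off.

**Correctness.** By induction, every node active in a channel has heard from an initiator of that channel since the protocol began. In particular, a channel without initiators has no active nodes. Progress is given by the following lemma.

**Lemma 1.** *Consider a channel that has an initiator. In every period, either at least $b$ nodes become active in it, or all nodes are active in it when the period ends.*

*Proof.* A period has at most $2n$ steps. By (R), some strongly connected digraph $G$ is reliable during it. After RoundRobin, all out-neighbors in $G$ of the old nodes are active. This proves the lemma when the bursts are omitted. Otherwise, suppose that the period has at most $b$ new nodes. We show that all nodes become active.

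Call a level-$j$ block *crowded* if it has more than $2^j$ participants. There are at most $b/2^j$ crowded blocks at level $j$, and none at level $h$. For a new node $u$, let $j(u)$ be the lowest level at which its block is not crowded, and let
$$I_u=[\,a_u,\ a_u+2\ell_{j(u)}\,).$$
The level-$j(u)$ block of $u$ is contained in $I_u$.

We bound the number of rounds covered by these intervals. Those with $j(u)=0$ cover at most $2b\ell_0$ rounds. If $j(u)=j+1$, then the level-$j$ block of $u$ is crowded, and it starts at a round $\sigma\in[a_u,a_u+\ell_j)$. So $I_u\subseteq(\sigma-\ell_j,\sigma+8\ell_j)$, an interval that depends only on the block. The number of covered rounds is therefore at most
$$2b\ell_0+\sum_{j<h}\frac{b}{2^j}\cdot9\cdot4^j\ell_0\;\le\;11b^2\ell_0 .$$
Hence some round $t$ of the burst lies in no interval $I_u$.

Let $Z$ consist of the old nodes and the new nodes $u$ with $a_u\le t$. The out-neighbors of old nodes are in $Z$. For a new node $u\in Z$, the interval $I_u$ ends before round $t$. So its uncrowded block was executed in full before round $t$, and by (S1) it contained a solo of $u$. Thus the out-neighbors of $u$ are in $Z$ as well. The set $Z$ is nonempty and no edge of $G$ leaves it, so $Z=V$. ∎

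**Running time.** The protocol takes at most $2n(1+s/b)$ steps. With the bound on $b$ and Lemma 1, this gives the result of this section.

**Theorem 2.** *Protocol Spread$(k,s)$ runs in time $O(n+s\sqrt{nk}\log n)$. In each channel that has an initiator, at least $s$ nodes end up active, and each of them has heard from an initiator of that channel since the protocol began. No node is active in any other channel.*

## 4 $\tilde O(n^{1.5})$-Time Protocol for Choosing a Free Index

Suppose that each node $v$ has a private list $X_v\subseteq\Omega$ of excluded indices, and that $X=\bigcup_vX_v$ is much smaller than $\Omega$. We want all nodes to output the same element of $\Omega\setminus X$. They will do so without learning $X$.

For $d\ge0$ define
$$\Omega_0=\{1,\dots,65\},\qquad\Omega_{d+1}=\Omega_d\times\Omega_d,\qquad m_d=32\cdot2^{(5/4)^d}.$$
Then $m_0=64$, $m_{d+1}=(m_d/2)^{5/4}$ and $m_d\le|\Omega_d|=65^{2^d}$. Protocol Agree$_d$ solves the problem for $\Omega=\Omega_d$ whenever $|X|\le m_d$.

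**Protocol Agree$_d$.** For $d=0$, the nodes run Spread$(65,n)$, with $v$ initiating the channels in $X_v$. Each node outputs the first channel in which it is not active.

For $d\ge1$, let $\theta=(m_{d-1}/2)^{1/4}$, so that $m_d=\theta^5$ and $m_{d-1}=2\theta^4$. For $a\in\Omega_{d-1}$, we refer to $\{a\}\times\Omega_{d-1}$ as *row* $a$. Apply (S2) to $\Omega_d$ with $m=\lfloor\theta^5\rfloor$ and $r=\lfloor\theta^4\rfloor$. This gives sets $F_1,\dots,F_k$ with $k=O(\theta^62^d)$.

1. Run Spread$(k,n/\theta^3)$, with $v$ initiating channel $i$ if $X_v\cap F_i\ne\emptyset$. Let $Y_v$ be the union of the lists $X_u$ of all nodes $u$ from which $v$ has heard since this step began.
2. Call Agree$_{d-1}$, with $v$ excluding every $a$ such that row $a$ contains more than $\theta$ elements of $Y_v$. Let $a^*$ be the output.
3. Call Agree$_{d-1}$, with $v$ excluding every $c$ such that $(a^*,c)\in X_v$. Let $c^*$ be the output.
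4. Output $(a^*,c^*)$.

**Correctness.** We use induction on $d$. For $d=0$, every node ends up active in exactly the channels in $X$. Since $|X|\le64$, all nodes output the same free index.

For $d\ge1$, it suffices to check that each recursive call excludes at most $m_{d-1}$ indices in total. Each index excluded in step 2 names a row with more than $\theta$ elements of $X$. There are at most $|X|/\theta\le\theta^4$ such rows. So step 2 succeeds, and every set $Y_v$ has at most $\theta$ elements in row $a^*$.

Call $\omega\in X$ *isolated* if $F_i\cap X=\{\omega\}$ for some $i$. In that case channel $i$ has an initiator, and all its initiators have $\omega$ on their lists. By Theorem 2, $\omega$ belongs to $Y_v$ for at least $n/\theta^3$ nodes $v$. Counting the pairs $(v,\omega)$ with $\omega\in Y_v$, we see that the number of isolated elements in row $a^*$ is at most
$$\frac{n\theta}{n/\theta^3}=\theta^4 .$$
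By (S2), fewer than $\theta^4$ elements of $X$ are not isolated. So row $a^*$ contains at most $2\theta^4=m_{d-1}$ elements of $X$. Therefore step 3 succeeds, and $(a^*,c^*)\notin X$.

**Running time.** By Theorem 2, step 1 takes time $O(2^{d/2}n^{1.5}\log n)$. The total time $T_d$ satisfies $T_0=O(n^{1.5}\log n)$ and
$$T_d\le2T_{d-1}+O(2^{d/2}n^{1.5}\log n),$$
so $T_d=O(2^dn^{1.5}\log n)$.

Take the smallest $d$ with $m_d\ge n^3$. Then $(5/4)^d=O(\log n)$. Since $\log2/\log(5/4)<3.11$, we have $2^d=O(\log^{3.11}n)$. For this $d$ we write Agree and $\Omega$ without subscripts. We have proved the following.

**Theorem 3.** *There is a set $\Omega$ with $\log|\Omega|=O(\log^{3.11}n)$ and the following property. If the nodes hold subsets of $\Omega$ whose union has at most $n^3$ elements, then Agree makes all nodes output the same element outside this union, in time $O(n^{1.5}\log^{4.11}n)$.*

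## 5 $\tilde O(n^{1.5})$-Time Protocol for Gossiping

Suppose that all rumors are held by a commonly known set of $k$ nodes. One call to Spread gives each rumor $n/\sqrt k$ holders, and a random sample of $\tilde O(\sqrt k)$ nodes would then hold all rumors. A sample fixed in advance does not work, because the adversary can influence who the holders are. We will choose the sample afterwards, using Agree.

For this, every rumor needs a *witness*: a node that knows many holders of the rumor and can exclude the samples that miss them all. To produce witnesses, we alternate between concentrating information and spreading it. If a rumor gets no witness, its set of holders grows with each alternation, and after three alternations it would have more than $n$ elements.

We first construct the samples. Let $\Omega$ be the set from Theorem 3.

**Lemma 4.** *Let $\mu$ be a probability distribution on $V$ and let $0<\delta\le1$. There are nonempty sets $R_\omega\subseteq V$, for $\omega\in\Omega$, each of size at most $\lceil\ln(4|\Omega|)/\delta\rceil$, such that every $H\subseteq V$ with $\mu(H)\ge\delta$ is disjoint from fewer than $n$ of them.*

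*Proof.* Form each $R_\omega$ from $\lceil\ln(4|\Omega|)/\delta\rceil$ independent draws from $\mu$. A given $R_\omega$ misses a given $H$ with probability at most $1/(4|\Omega|)$. So some $n$ of these sets all miss $H$ with probability at most $|\Omega|^n(4|\Omega|)^{-n}=4^{-n}$. There are at most $2^n$ sets $H$, and the union bound completes the proof. ∎

Define
$$\lambda=4\ln(4|\Omega|),\qquad k_j=\lambda^8\,n^{(7/8)^j},$$
so that $k_0\ge n$ and $k_{j+1}=\lambda k_j^{7/8}$. Protocol Concentrate$_j$ will have the following property.

> **(C$_j$)** All nodes output the same nonempty set $S\subseteq V$, with $|S|\le k_j$. For every node $z$, some node of $S$ has heard from $z$ since the call began.

**Protocol Concentrate$_j$.** Concentrate$_0$ outputs $V$ and takes no time. To define Concentrate$_{j+1}$, let $y=k_j^{1/8}$ and let $t_0$ be the time at which the call begins.

1. For $i=1,2,3$:
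   - (a) Call Concentrate$_j$, and let $S_i$ be its output.
   - (b) Run Spread$(\lfloor k_j\rfloor,\,n/y^4)$, with each node of $S_i$ the only initiator of its own channel. Channels are assigned in the order of labels.
2. Each node $w$ computes a set $H_w(z)$ for every $z\in V$. It consists of the nodes $u$ that, according to the histories known to $w$, have heard from $z$ since $t_0$.
3. Let $\mu$ be the average of the uniform distributions on $V$, $S_2$ and $S_3$, and let $\delta=1/(3y^7)$. All nodes compute the same sets $R_\omega$ from Lemma 4. Node $w$ excludes $\omega$ if there is a $z$ with $\mu(H_w(z))\ge\delta$ and $H_w(z)\cap R_\omega=\emptyset$.
4. Run Agree with these exclusion lists to obtain $\omega^*$, and output $R_{\omega^*}$.

**Protocol Gossip.** Let $j^*$ be the smallest $j$ with $n^{(7/8)^j}\le2$. Call Concentrate$_{j^*}$, and let $S$ be its output. Then run Spread$(\lfloor k_{j^*}\rfloor,n)$, with each node of $S$ the only initiator of its own channel.

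**Correctness.** By (C$_{j^*}$), every rumor reaches $S$. By Theorem 2, every node then hears from every node of $S$, which completes gossiping.

We prove (C$_j$) by induction. Property (C$_0$) is immediate. Assume (C$_j$), and consider a call to Concentrate$_{j+1}$. The next lemma says that witnesses exist.

**Lemma 5.** *For every node $z$ there is a node $w$ with $\mu(H_w(z))\ge\delta$.*

We first derive (C$_{j+1}$) from the lemma. Each of the $n^2$ pairs $(w,z)$ excludes fewer than $n$ indices, so Theorem 3 applies in step 4. The output $R_{\omega^*}$ is common to all nodes, and its size is at most
$$\lceil3y^7\ln(4|\Omega|)\rceil\le\lambda y^7=k_{j+1}.$$
Given $z$, take the node $w$ from Lemma 5. It did not exclude $\omega^*$, so $R_{\omega^*}$ contains a node of $H_w(z)$. That node has heard from $z$ since $t_0$, as required.

*Proof of Lemma 5.* Fix $z$ and write $H_w=H_w(z)$. Suppose that $\mu(H_w)<\delta$ for every $w$. Since $|S_i|\le y^8$, this implies
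$$|H_w|<n/y^7\qquad\text{and}\qquad|H_w\cap S_i|<y\quad\text{for }i=2,3.\tag{1}$$

Call a node a *holder* once it has heard from $z$ since $t_0$. Observe that if $u$ is a holder at time $t$, and $w$ hears from $u$ between time $t$ and the end of step 1, then $w$ becomes a holder and $u\in H_w$.

Let $A_i$ be the set of holders in $S_i$ after the $i$-th execution of step 1(a). Let $B_i$ be the set of all holders after the $i$-th execution of step 1(b). By (C$_j$), all these sets are nonempty. Theorem 2, applied to the channel of a node in $A_1$, gives
$$|B_1|\ge n/y^4.\tag{2}$$

Let $i\in\{1,2\}$ and $u\in B_i$. By (C$_j$), some $w\in S_{i+1}$ hears from $u$ during the next execution of step 1(a). Then $w\in A_{i+1}$ and $u\in H_w$. So the sets $H_w$ with $w\in A_{i+1}$ cover $B_i$, and (1) gives
$$|A_{i+1}|>|B_i|\cdot y^7/n.\tag{3}$$

Now let $i\in\{2,3\}$ and $u\in A_i$. At least $n/y^4$ nodes $w$ hear from $u$ during the $i$-th execution of step 1(b). Each of them lies in $B_i$ and has $u\in H_w\cap S_i$. Counting the pairs $(u,w)$ and using (1), we get $|A_i|\cdot n/y^4<y\,|B_i|$, that is,
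$$|B_i|>|A_i|\cdot n/y^5.\tag{4}$$

Starting from (2) and applying (3) and (4) alternately, we obtain
$$|A_2|>y^3,\qquad|B_2|>n/y^2,\qquad|A_3|>y^5,\qquad|B_3|>n.$$
The last inequality is impossible. ∎

**Running time.** Since $y^4=\sqrt{k_j}$, each execution of step 1(b) takes time $O(n^{1.5}\log n)$. By Theorem 3, the running time $T_j$ of Concentrate$_j$ satisfies $T_0=0$ and
$$T_{j+1}\le3T_j+O(n^{1.5}\log^{4.11}n).$$
We have $(8/7)^{j^*}=O(\log n)$ and $\log3/\log(8/7)<8.23$. Therefore $T_{j^*}=O(n^{1.5}\log^{12.34}n)$.

The final call to Spread has at most $2\lambda^8$ channels, where $\lambda=O(\log^{3.11}n)$. It takes time $O(\lambda^4n^{1.5}\log n)=O(n^{1.5}\log^{13.44}n)$. Adding the two bounds gives our main theorem.

**Theorem 6.** *Protocol Gossip delivers all rumors to all nodes in time $O(n^{1.5}\log^{14}n)$ in every execution that satisfies (R). In particular, it does so in every dual graph whose reliable edges form a strongly connected digraph.*

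## 6 $\Omega(n^{1.5})$ Lower Bound for Strongly Connected Networks

We now return to the dual graph model, with a fixed digraph $G$ and with $G'$ complete. As in [6, 13], the adversary builds layers of $O(\sqrt n)$ nodes. In each layer, the other nodes block the one node that leads onward.

Strong connectivity adds a difficulty. The blockers must have outgoing edges, so the protocol can learn who they are. We send this information along a path long enough to make it arrive too late.

The blockers come from a standard bound on cover-free families, which we prove for completeness.

**Lemma 7.** *Let $\tau\ge2$. Among any $2\tau$ or more subsets of a $\tau$-element set, with repetitions allowed, one is contained in the union of at most $2\sqrt\tau$ others.*

*Proof.* Repeatedly discard a set that has an element lying in no other remaining set. Each element causes at most one discard, so at least $\tau$ sets remain. Every element of a remaining set lies in another remaining set.

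Next, repeatedly pick a remaining set that has more than $\sqrt\tau$ elements outside the sets already picked. Fewer than $\sqrt\tau$ sets are picked, so some remaining set is not. That set is covered by the picked sets together with at most $\sqrt\tau$ further sets, one for each of its uncovered elements. ∎

**The network.** Fix a deterministic protocol and the rumors. Let $n\ge16$ and $\tau=\lfloor n/4\rfloor$. Choose nodes $p_1,\dots,p_\tau$ and $x_0$. All other nodes start in the *pool*. During the execution, the adversary splits the pool into layers $L_1,L_2,\dots$ and chooses an *exit* $x_i$ in each layer $L_i$ but the last. The reliable edges are:

- the edges of the path $p_1\to\dots\to p_\tau\to x_0$;
- an edge to $p_1$ from every node other than $p_1,\dots,p_\tau$;
- an edge from $x_{i-1}$ to every node of $L_i$, for each $i$.

This digraph is strongly connected for every choice of layers and exits.

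**The adversary.** Let $t_0=-1$, and let $t_i$ be the first solo of $x_{i-1}$ after step $t_{i-1}$. At step $t_i$ the adversary chooses $L_i$. The nodes of $L_i$ receive the message of $x_{i-1}$ and leave the pool. If there is no such step, then $L_i$ is the whole remaining pool, and its nodes never leave. The other receptions follow two rules.

- (a) A node outside the pool has only its reliable incoming edges present.
- (b) A node that stays in the pool receives the solos of other pool nodes, and nothing else.

Rule (b) is consistent with the final network. Consider a listening node $u\in L_i$ at a step before $t_i$. Its only reliable in-neighbor is $x_{i-1}$. If two or more nodes transmit, the adversary makes all edges into $u$ present, and $u$ hears nothing. If a pool node has a solo, the adversary makes its edge to $u$ present. If a node outside the pool has a solo, then that node is not $x_{i-1}$, by the definition of $t_i$. Its edge to $u$ is unreliable, and the adversary leaves it out.

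**Choosing a layer.** Suppose that at step $t_i$ the pool has at least $2\tau$ nodes. The choice of $L_i$ cannot affect what $p_1$ receives before step $t_i+1$. By rule (a), it cannot affect what $p_j$ receives before step $t_i+j$. Consequently, it cannot affect what $x_0,\dots,x_{i-1}$ receive before step $t_i+\tau+1$. So the messages of $x_{i-1}$ in the interval $(t_i,t_i+\tau]$ do not depend on this choice.

A node placed in $L_i$ hears only $x_{i-1}$ from then on. Each pool node $u$ therefore has a well-defined set $F_u\subseteq(t_i,t_i+\tau]$ of steps at which it would transmit if it were placed in $L_i$, whatever the other members of $L_i$ are.

By Lemma 7, there is a pool node $x_i$ such that $F_{x_i}$ is covered by the sets of at most $2\sqrt\tau$ other pool nodes. Let $L_i$ consist of $x_i$ and these nodes. Then $x_i$ has no solo in $(t_i,t_i+\tau]$, so $t_{i+1}>t_i+\tau$.

**Running time.** The pool starts with at least $3\tau-1$ nodes, and each layer removes at most $2\sqrt\tau+1$ of them. So the adversary can build
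$$g=1+\left\lfloor\frac{\tau-1}{2\sqrt\tau+1}\right\rfloor=\Omega(\sqrt n)$$
layers in this way, unless some exit has no solo and the construction ends earlier. The remaining pool is nonempty and forms the last layer. In either case, some node is still in the pool after step $g\tau=\Omega(n^{1.5})$.

Such a node has received messages only from pool nodes. We must still rule out that it infers the rumor of $x_0$ from the pattern of collisions. Fix all other rumors, and run the construction for each value of the rumor of $x_0$. The histories of the pool nodes up to step $g\tau$ are determined by the layers and by the sets of transmitters in these steps, for which there are finitely many possibilities. So two different values leave the same node in the pool with the same history, and that node cannot know the rumor. We conclude:

**Theorem 8.** *Every deterministic protocol for gossiping in strongly connected dual graphs requires $\Omega(n^{1.5})$ steps in the worst case. This holds even for delivering the rumor of a single node.*

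## 7 Final Comments

Theorems 6 and 8 determine the deterministic complexity of gossiping in directed radio networks with unreliable links: it is $n^{1.5}$ up to polylogarithmic factors. We did not optimize the exponent of the logarithm. Our selectors and samples are found by exhaustive search, and a version with efficient local computation would be of interest.

Sections 4 and 5 use the network only through Theorem 2. They may therefore apply to other models in which $k$ partial broadcasts can be run together at a cost polynomially smaller than $k$ separate ones.

Two related problems are not settled here. One is gossiping in undirected dual graphs, where Theorem 6 applies but the one-way path of Section 6 is not available. The other is information gathering with unreliable links, where a single target is assumed to be reachable from all nodes. Protocol Agree needs communication between all pairs of nodes, so that problem seems to require a different way of choosing the samples.
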